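\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\T{{\mathcal T}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\A{{\mathcal A}}
\def\ve{{\varepsilon}}
\def\bb{{\mathbf b}}
\def\ee{{\mathbf e}}

\begin{document}

\title{Stochastic homogenization of chemotactic collapse\\ in the planar Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parabolic-elliptic Keller-Segel system in the plane with bounded, stationary ergodic diffusion and chemotaxis coefficients. When the two coefficients are proportional (the Einstein relation), we prove that homogenization holds up to and including the singularity. Almost surely, the blow-up times of the microscopic solutions converge to the blow-up time of the homogenized solution, and the singular measures formed at these times converge as well. No smallness or symmetry of the data and no continuity of the coefficients are assumed. We also show that the critical mass is the same in every such medium, by means of a scale-invariant inequality between the free energy and its dissipation. Finally, we construct smooth periodic media, arbitrarily close to the Einstein relation, in which all microscopic solutions are global while the homogenized solution blows up.
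\end{abstract}

\section{Introduction}

Cells that secrete a chemical and move up its gradient tend to aggregate. The standard description of this process is the Keller-Segel system \cite{KS}, whose best known feature is chemotactic collapse: in two dimensions the cell density may concentrate into Dirac masses in finite time \cite{JL}. For the parabolic-elliptic system in the homogeneous plane the threshold is known exactly. In normalized units, a solution blows up in finite time if and only if its mass exceeds $8\pi$ \cite{BCM,BDP,Wei}. Collot {\it et al.} \cite{CGMN} described a stable collapse in detail and showed that, near it, the blow-up time depends continuously on the data.

Much less is known about collapse on a heterogeneous substrate. The classical proof of blow-up is the virial identity for the second moment, and this identity is lost when the coefficients vary. Existing substitutes rely on special structure, such as radial monotonicity of the coefficients; see Bedrossian and Kim \cite{BK} and Cuentas and Espejo \cite{CE}. A different method, due to Winkler \cite{Win}, bounds the negative part of the free energy by a sublinear function of its dissipation. It was adapted to radial solutions in a disk by Mizoguchi and Winkler \cite{MW}, and Mao, Liu, and Li \cite{MLL} recently obtained a logarithmic bound in that radial setting.

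The stochastic homogenization of linear elliptic equations goes back to Kozlov \cite{Koz} and to Papanicolaou and Varadhan \cite{PV}. Matzavinos and Ptashnyk \cite{MP} raised the question of how substrate heterogeneity influences the Keller-Segel dynamics. They homogenized the fully parabolic system in a bounded domain and identified the effective diffusion and chemotaxis matrices. In two and three dimensions their result requires small data, so that no collapse occurs.

This leaves open whether the homogenized model predicts collapse correctly, and at the correct time. Estimates before the macroscopic singularity cannot decide this. A microscopic solution might concentrate down to the scale of the medium and survive there. Moreover, the free energy is scale invariant at mass $8\pi$, so it does not by itself prevent an aggregate of this mass from dissolving again.

We settle the question for the parabolic-elliptic system in the whole plane. If the chemotaxis coefficient is a constant multiple of the diffusion coefficient, then the critical mass is the same in every bounded measurable medium (Theorem~\ref{thm_mass}). Our main result, Theorem~\ref{thm_main}, is that in this case the blow-up times and the singular final states converge under homogenization. If the ratio of the two coefficients is allowed to oscillate, however slightly, the conclusion can fail completely (Theorem~\ref{thm_counter}). We do not treat the fully parabolic system or domains with boundary.

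The proof has two main ingredients. The first is Theorem~\ref{thm_ineq}, a supercritical counterpart of the logarithmic Hardy-Littlewood-Sobolev inequality. It plays the role of the estimates of \cite{MLL,MW,Win}, but needs no symmetry, and it shows that a solution which survives has bounded dissipation. The second is Lemma~\ref{lem_nocont}, which shows that limits of solutions with bounded dissipation cannot be continued past a singularity. We borrow several ideas from the homogeneous theory: symmetrization of the nonlocal term and quantization of collapses \cite{SS,Suz}, test functions that depend on the solution itself \cite{FT}, and localized or Gaussian moments \cite{BCKZ,Wei}. Theorem~\ref{thm_counter} is related in spirit to the sign reversal of the Hall coefficient in composites \cite{BM}.

Section 2 sets up the microscopic and macroscopic problems. Section 3 contains the {\it a priori} estimates and the determination of the critical mass. The homogenization theorem is proved in section 4, and the periodic counterexamples are constructed in section 5.

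\section{Formulation of the problem}

For $\Lambda\ge1$, let $\A_\Lambda$ be the set of measurable symmetric matrix fields $D$ on $\R^2$ with $\Lambda^{-1}I\le D\le\Lambda I$. Given $D\in\A_\Lambda$ and a measurable matrix field $\chi$ with $|\chi|\le\Lambda$, we consider
\begin{equation}\label{KS}
\begin{aligned}
&u_t=\nabla\cdot\big(D(x)\nabla u-\chi(x)\,u\nabla v\big), && x\in\R^2,\ t>0,\\
&v=-\tfrac1{2\pi}\log|\cdot|*u, \qquad u(0,\cdot)=u_0 .
\end{aligned}
\end{equation}
Here $u$ is the cell density and $v$, which solves $-\Delta v=u$, is the concentration of the chemoattractant. As in \cite{MP}, the substrate affects the cells but not the chemical.

Let $(\Omega,\mathcal G,P)$ be a probability space with a measurable, measure preserving, ergodic action $\T(x)$ of $\R^2$. The microscopic problem is \eqref{KS} with the coefficients
$$D^\ve(x)=\widetilde D(\T(x/\ve)\omega),\qquad \chi^\ve(x)=\widetilde\chi(\T(x/\ve)\omega).$$

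\begin{assumption}\label{ass}
\begin{enumerate}
\item[(i)] The random matrix $\widetilde D$ is symmetric, $\Lambda^{-1}I\le\widetilde D\le\Lambda I$, and $|\widetilde\chi|\le\Lambda$.
\item[(ii)] The function $u_0\in L^\infty(\R^2)$ is nonnegative, $\int(1+|x|^2)u_0<\infty$, and $M=\int u_0>0$.
\end{enumerate}
\end{assumption}

The macroscopic problem is \eqref{KS} with the constant matrices found in \cite{MP},
\begin{equation}\label{eff}
D^*p=\mathbb E\big[\widetilde D(p+\bar u_p)\big],\qquad \chi^*p=\mathbb E\big[\widetilde\chi p-\widetilde D\hat u_p\big],\qquad p\in\R^2 .
\end{equation}
Here $\bar u_p,\hat u_p\in L^2_{\rm pot}(\Omega)$ are the mean-zero potential fields for which the two vectors in brackets belong to $L^2_{\rm sol}(\Omega)=L^2_{\rm pot}(\Omega)^\perp$.

We say that the {\it Einstein relation} holds if $\chi=\kappa D$ for a constant $\kappa>0$. The substrate then changes the speed of the cells, but not their equilibrium distribution $e^{\kappa v}$ in a given signal. An example is a surface printed with Poisson distributed dots, on which random and directed motion are slowed by the same factor. Replacing $u$ by $\kappa u$, we always take $\kappa=1$ in this case. Then $\hat u_p=-\bar u_p$ and $\chi^*=D^*$.

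\begin{definition}
A solution of \eqref{KS} on $[0,\tau]$ is a bounded nonnegative function
$$u\in C([0,\tau];L^2(\R^2))\cap L^2(0,\tau;H^1(\R^2)),\qquad \sup_{t\le\tau}\int(1+|x|^2)u(t)<\infty,$$
which satisfies the equation in the sense of distributions and has $u(0)=u_0$.
\end{definition}

We identify densities with measures, so that $u(B)=\int_Bu$, and we write $m_2=\int|x|^2u$. Integrals without a domain are over $\R^2$. On measures of mass $M$ we use the Kantorovich distance $d_W(\mu,\nu)=\sup\{\int\varphi\,d(\mu-\nu):\operatorname{Lip}\varphi\le1\}$. Sets with bounded second moments are precompact for $d_W$, and
\begin{equation}\label{balls}
\mu(B_r(x))\le\nu(B_{2r}(x))+d_W(\mu,\nu)/r .
\end{equation}

\section{A priori estimates and the critical mass of the microscopic problem}

We use Aronson's results \cite{Aro} on the linear equation $w_t=\nabla\cdot(D\nabla w-bw)$ with $D\in\A_\Lambda$ and $b$ bounded. Its fundamental solution satisfies
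\begin{equation}\label{gauss}
C^{-1}s^{-1}e^{-C|x-y|^2/s}\le\Gamma(t+s,x;t,y)\le Cs^{-1}e^{-|x-y|^2/(Cs)},\qquad 0<s\le\|b\|_\infty^{-2},
\end{equation}
with $C=C(\Lambda)$. Bounded solutions obey interior H\"older estimates that depend only on $\Lambda$, $\|b\|_\infty$, and their supremum. Note also that $\|\nabla v\|_\infty^2\le CM\|u\|_\infty$.

\begin{lemma}\label{lem_local}
Problem \eqref{KS} has a unique solution on a maximal interval $[0,T)$. It has mass $M$, and is positive and continuous for $t>0$. There are $c,C,\delta_0>0$, depending only on $\Lambda$ and $M$, such that the following hold.
\begin{enumerate}
\item[(i)] $T>c/\|u_0\|_\infty$, and $\|u(t)\|_\infty\le C\|u_0\|_\infty$ for $t\le c/\|u_0\|_\infty$. In particular, if $T<\infty$ then $\|u(t)\|_\infty\to\infty$ as $t\to T$.
\item[(ii)] If $\tau\le T$ and $u(t)(B_r(x))\le\delta_0$ for all $x$ and all $t<\tau$, then $\|u(t)\|_\infty\le C(\|u_0\|_\infty+r^{-2})$ for $t<\tau$.
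\item[(iii)] If $T<\infty$ and $u(t)\to\mu_T$ in $d_W$ as $t\to T$, then $\mu_T$ has an atom of mass at least $\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle x\rangle^2=1+|x|^2$ and $\tau=c/\|u_0\|_\infty$. Consider the nonnegative $\bar u\in C([0,\tau];L^2(\langle x\rangle dx))$ with $\|\bar u(t)\|_1\le M$ and $\|\bar u(t)\|_\infty\le C\|u_0\|_\infty$. Map $\bar u$ to the solution $u$ of the linear equation with $b=\chi\nabla\bar v$. By \eqref{gauss}, this set is invariant for suitable $C$ and $c$, and $\int\langle x\rangle^2u$ is uniformly bounded. For two such solutions, the energy estimate gives
$$\frac d{dt}\int\langle x\rangle(u_1-u_2)^2\le C'\int\langle x\rangle(u_1-u_2)^2+C'\|\langle x\rangle^{1/2}u_2\|_3^2\,\|\nabla\bar v_1-\nabla\bar v_2\|_6^2 .$$
The Hardy-Littlewood-Sobolev (HLS) and H\"older inequalities give $\|\nabla\bar v_1-\nabla\bar v_2\|_6\le C\|\bar u_1-\bar u_2\|_{3/2}\le C\|\langle x\rangle^{1/2}(\bar u_1-\bar u_2)\|_2$. Hence an iterate of the map is a contraction, and the same estimate gives uniqueness. Positivity and continuity come from the linear theory. This proves (i).

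For (ii), let $\tau'<\tau$, $N=\sup_{t\le\tau'}\|u(t)\|_\infty$, and $s=c/N$, with $c$ so small that \eqref{gauss} applies. If $s\ge r^2$, then $N\le cr^{-2}$. Otherwise, for $s<t\le\tau'$,
$$\|u(t)\|_\infty\le Cs^{-1}\sup_x u(t-s)(B_{\sqrt s}(x))\le Cc^{-1}\delta_0N\le N/2$$
if $\delta_0$ is small. For $t\le s$ we have $\|u(t)\|_\infty\le C\|u_0\|_\infty$. Hence $N\le C\|u_0\|_\infty$.

If $\mu_T$ had no atom as in (iii), we would have $\sup_x\mu_T(B_{2r}(x))<\delta_0$ for small $r$. Then \eqref{balls} and (ii) would keep $u$ bounded up to $T$, contrary to (i).
\end{proof}

Testing the equation with $\log(1+u/\delta)$ and letting $\delta\to0$ shows that $\int|\nabla u|^2/u$ is locally integrable on $[0,T)$, and that
\begin{equation}\label{entropy}
\frac d{dt}\int u\log u=-\int(D\nabla u-\chi u\nabla v)\cdot\frac{\nabla u}u .
\end{equation}
From now until the end of section 4 we assume that $\chi=D$. We set
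$$E=\nabla u-u\nabla v,\qquad \F(u)=\int u\log u+\frac1{4\pi}\iint\log|x-y|\,u(x)u(y),\qquad \I(u)=\int\frac{|E|^2}u .$$
The equation reads $u_t=\nabla\cdot(DE)$. The derivative of the double integral in $\F$ is $\int DE\cdot\nabla v$, as one sees by regularizing the logarithm. Thus $\F(u(t))$ is locally absolutely continuous, and
\begin{equation}\label{diss}
\frac d{dt}\F(u)=-\int\frac{DE\cdot E}u\le-\Lambda^{-1}\I(u).
\end{equation}
The Cauchy-Schwarz inequality gives, for $s<t$,
\begin{equation}\label{modulus}
d_W(u(s),u(t))\le\Lambda\Big(M(t-s)\int_s^t\I\Big)^{1/2},\qquad
\sqrt{m_2(t)}\le\sqrt{m_2(0)}+\Lambda\Big(t\int_0^t\I\Big)^{1/2}.
\end{equation}
Finally, for a Lipschitz vector field $\xi$, integration by parts and symmetrization yield an identity in which the medium does not appear:
\begin{equation}\label{sym}
\int\xi\cdot E=\frac1{4\pi}\iint k_\xi(x,y)u(x)u(y)-\int u\,\nabla\cdot\xi,\qquad
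k_\xi(x,y)=\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}.
\end{equation}

\begin{theorem}\label{thm_ineq}
Let $M>8\pi$ and $K_M=M(M-8\pi)/(8\pi)$. There is a constant $C_M$ such that
\begin{equation}\label{ineq}
\F(u)+K_M\log\I(u)\ge-C_M
\end{equation}
for every nonnegative $u\in L^\infty(\R^2)\cap H^1(\R^2)$ with mass $M$, finite second moment, and $\I(u)<\infty$.
\end{theorem}

\begin{proof}
Taking $\xi(x)=x$ in \eqref{sym} shows that $\I(u)>0$. Replacing $u$ by $\lambda^2u(\lambda x)$ multiplies $\I$ by $\lambda^2$ and adds $-2K_M\log\lambda$ to $\F$. We may therefore assume that $\I(u)=1$, and we must show that $\F(u)\ge-C$. Constants in this proof depend only on $M$. We write $m=m(x,r)=u(B_r(x))$.

{\it Step 1: a virial identity over all small scales.} Let $l(z)=\log_+(1/|z|)$, $K(z)=l(z)z$, and $\xi=K*u$. This field is Lipschitz and $|\xi|\le M$, so $|\int\xi\cdot E|\le C$. Since $|\nabla\cdot K-2l|\le1$,
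$$\int u\,\nabla\cdot\xi=\int u(x)\int_0^12m\,\frac{dr}r\,dx+O(1).$$
For $|p|\ge|q|$ we have $K(p)-K(q)=l(p)(p-q)+(l(p)-l(q))q$, and
$$|l(p)-l(q)|\,|q|\le|q|\log(|p|/|q|)\le|p-q| .$$
Hence $k_K(p,q)$ differs by at most $1$ from $l(p)=\int_0^1\mathbf 1_{|p|<r}\mathbf 1_{|q|<r}\,dr/r$. As $k_\xi(x,y)=\int k_K(x-z,y-z)u(z)\,dz$, identity \eqref{sym} becomes
\begin{equation}\label{allscales}
\int u(x)\int_0^1\Big(2m-\frac{m^2}{4\pi}\Big)\frac{dr}r\,dx=O(1).
\end{equation}
On the other hand,
$$\F(u)=\int u\log u+\frac1{4\pi}\int u(x)\Big[\int_1^\infty(M-m)\frac{dr}r-\int_0^1m\frac{dr}r\Big]dx .$$
Subtracting $1/(8\pi)$ times \eqref{allscales} completes a square. We obtain $\F(u)\ge\int u(\log u+\Theta)-C$, where
$$\Theta(x)=\int_0^1\Big[2\Big(1-\frac m{8\pi}\Big)^2-2\Big]\frac{dr}r+\frac1{4\pi}\int_1^\infty(M-m)\frac{dr}r .$$

{\it Step 2: the local length scale.} Put $a=\min\{\pi,(M-8\pi)/2\}$ and $\beta=(M-8\pi-a)/(4\pi)>0$. Let $\rho(x)$ be the least radius with $m(x,\rho(x))=a$. The function $\rho$ is positive, is $1$-Lipschitz, and tends to infinity with $|x|$. Define
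$$V(x)=\int_0^{\rho(x)}\frac m{2\pi}\frac{dr}r=\frac1{2\pi}\int_{B_{\rho(x)}(x)}\log\frac{\rho(x)}{|x-y|}\,u(y)\,dy,\qquad
S(x)=2\int_{\min\{\rho(x),1\}}^1\Big(1-\frac m{8\pi}\Big)^2\frac{dr}r .$$
The first integrand in $\Theta$ is at least $-m/(2\pi)$, and $M-m\ge4\pi(2+\beta)$ for $r\le\rho(x)$. Therefore
\begin{equation}\label{Theta}
\Theta\ge2\log\rho-V+\beta\log_+\rho+S .
\end{equation}
By Jensen's inequality, and since $a\le2\pi$,
\begin{equation}\label{BM}
e^{V(x)}\le\frac1a\int_{B_{\rho(x)}(x)}\frac{\rho(x)}{|x-y|}\,u(y)\,dy .
\end{equation}

{\it Step 3: a partition of the plane.} Choose $x_1,x_2,\dots$ successively, where $x_i$ minimizes $\rho$ among the points $x$ whose open ball $B_{\rho(x)}(x)$ misses the balls already chosen. Write $\rho_i=\rho(x_i)$ and $B^i=B_{\rho_i}(x_i)$. These balls are disjoint and have mass $a$, so the process stops after at most $M/a$ steps. For each $x$, let $i=i(x)$ be the first index such that $B_{\rho(x)}(x)$ meets $B^i$. Then
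$$\rho_i\le\rho(x),\qquad |x-x_i|\le2\rho(x),\qquad\rho(x)\le\rho_i+|x-x_i| .$$
Define the integer $j_i$ by $2^{j_i}\le\rho_i<2^{j_i+1}$. For $j\ge j_i$, set
$$A_{ij}=\big\{x:\ i(x)=i,\ \ 2^j\le\max\{\rho_i,|x-x_i|\}<2^{j+1}\big\},\qquad\mu_{ij}=u(A_{ij}).$$
On $A_{ij}$ we have $2^{j-1}\le\rho\le2^{j+2}$, so \eqref{BM} and Fubini's theorem give $\int_{A_{ij}}\rho^{-2}e^V\le16\pi M/a$. Jensen's inequality on each cell now yields
$$\int u\,(\log u+2\log\rho-V)\ge-\sum_{i,j}\mu_{ij}\log\frac1{\mu_{ij}}-C .$$
In view of \eqref{Theta}, it remains to prove that
\begin{equation}\label{cells}
\sum_{i,j}\mu_{ij}\log\frac1{\mu_{ij}}\le\int u\,(\beta\log_+\rho+S)+C .
\end{equation}

{\it Step 4: proof of \eqref{cells}.} We use the inequality $\mu\log(1/\mu)\le\mu\log(1/b)+b$, valid for all $b>0$. For $j\ge0$ take $b=2^{-\beta j}$. Since $\log_+\rho\ge(j-1)\log2$ on $A_{ij}$, these terms contribute at most $\beta\int u\log_+\rho+C$. The terms with $j=j_i$ contribute at most $C$.

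Now fix $i$ and put $y_j=m(x_i,2^j)/(8\pi)-1$, a bounded nondecreasing sequence. For $j_i<j<0$ we have $\mu_{ij}\le8\pi(y_{j+1}-y_j)$. Take $b=\frac a2\max\{y_j^2,y_{j+1}^2\}$; if this number is zero, then so is $\mu_{ij}$. We get
$$\sum_{j_i<j<0}\mu_{ij}\log\frac1{\mu_{ij}}\le8\pi\int_\R\log_+\frac2{ay^2}\,dy+a\sum_{j_i<j\le0}y_j^2 .$$
The integral is finite. To bound the last sum, let $x\in B^i$, $j_i<j\le-2$, and $2^{j+1}\le r\le2^{j+2}$. Then $\rho(x)\le r\le1$ and $m(x,r)/(8\pi)-1\in[y_j,y_{j+3}]$. Hence $(1-m/8\pi)^2\ge y_j^2-C(y_{j+3}-y_j)$. The differences telescope, and $2\log2>1$, so
$$\int_{B^i}uS\ge a\sum_{j_i<j\le0}y_j^2-C .$$
Summing over the disjoint balls $B^i$ proves \eqref{cells}.
\end{proof}

\noindent{\bf Remark.} The coefficient $K_M$ is forced by scaling. At $M=8\pi$ it vanishes, and \eqref{ineq} takes the form of the logarithmic HLS inequality.

\medskip

The next three lemmas describe solutions with bounded dissipation.

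\begin{lemma}\label{lem_eps}
There is an absolute constant $\delta_1>0$ such that, if $u$ is bounded, has mass $M$, and satisfies $u(B_{4r})\le\delta_1$, then
$$\int_{B_r}\Big(u^2+|\nabla v|^4+|\nabla^2v|^2+\frac{|\nabla u|^2}u\Big)\le C(M,r)\,(1+\I(u)).$$
\end{lemma}

\begin{proof}
Let $\zeta$ be a cutoff supported in $B_{4r}$ and equal to $1$ on $B_{2r}$. We denote absolute constants by $C_0$. The embedding $W^{1,1}\subset L^2$ and the identity $\nabla u=E+u\nabla v$ give
$$\|\zeta^2u\|_2\le C_0\sqrt{M\I}+C_0\int\zeta^2u|\nabla v|+C .$$
Since $\zeta(x)^2\le\zeta(x)\zeta(y)+C|x-y|$, the HLS and H\"older inequalities give
$$\int\zeta^2u|\nabla v|\le C_0\|\zeta u\|_{4/3}^2+C\le C_0\delta_1\|\zeta^2u\|_2+C .$$
For small $\delta_1$ we deduce $\int_{B_{2r}}u^2\le C(1+\I)$. The potential of $u\mathbf 1_{B_{2r}}$ is estimated by the HLS and Calder\'on-Zygmund inequalities, and the rest of $v$ has bounded derivatives in $B_r$. This bounds $\int_{B_r}(|\nabla v|^4+|\nabla^2v|^2)$ by $C+C\int_{B_{2r}}u^2$. Finally, $|\nabla u|^2/u\le2|E|^2/u+u^2+|\nabla v|^4$.
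\end{proof}

\begin{lemma}\label{lem_limit}
Let $u_n$ be solutions on $[0,\tau]$ with coefficients $\chi_n=D_n\in\A_\Lambda$ and the same initial datum. Suppose that $\sup_n\int_0^\tau\I(u_n)<\infty$. Along a subsequence, $u_n(t)\to\mu_t$ in $d_W$ uniformly on $[0,\tau]$, and
$$E_n\,dx\,dt\rightharpoonup\ee\,d\mu_t\,dt,\qquad D_nE_n\,dx\,dt\rightharpoonup\bb\,d\mu_t\,dt$$
weakly as measures. The curve $\mu_t$ is continuous, and
$$\partial_t\mu=\nabla\cdot(\bb\mu),\qquad \J(t):=\int(|\ee|^2+|\bb|^2)\,d\mu_t\in L^1(0,\tau).$$
For every $t\in[0,\tau]$, every atom of $\mu_t$ has mass exactly $8\pi$.
\end{lemma}

\begin{proof}
Compactness follows from \eqref{modulus} and the Arzel\`a-Ascoli theorem. The fluxes are tight, and their $L^1(\R^2)$ norms are bounded in $L^2(0,\tau)$. The existence of $\ee,\bb\in L^2(d\mu_t\,dt)$ follows from the joint lower semicontinuity of $\iint|E|^2/u$; see \cite[Theorem 5.4.4]{AGS}.

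Suppose that $\mu_{t_0}(\{0\})=m>0$. Let $J_r\subset[0,\tau]$ be an interval of length $r^2$ containing $t_0$. Then
\begin{equation}\label{small}
\frac1r\int_{J_r}\sqrt\J\,dt\le\Big(\int_{J_r}\J\,dt\Big)^{1/2}\to0\qquad\text{as }r\to0 .
\end{equation}
Let $\zeta$ be smooth with $\mathbf 1_{B_1}\le\zeta\le\mathbf 1_{B_2}$, let $\zeta_r=\zeta(\cdot/r)$, and fix $L\ge4$. By the continuity equation and \eqref{small}, both $\int\zeta_{r/2}\,d\mu_t$ and $\int\zeta_{Lr}\,d\mu_t$ tend to $m$, uniformly for $t\in J_r$. So, if we let $n\to\infty$ and then $r\to0$, we have $u_n(t)(B_r)\to m$ and $u_n(t)(B_{Lr}\setminus B_r)\to0$ uniformly on $J_r$.

Take $\xi=x\zeta_r$ in \eqref{sym}. The functions $\nabla\cdot\xi$ and $k_\xi$ are bounded independently of $r$, and they equal $2$ on $B_r$ and $1$ on $B_r\times B_r$, respectively. Moreover, $|k_\xi|\le C/L$ when one argument lies outside $B_{Lr}$. Averaging over $J_r$, we find
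$$\Big|\frac{m^2}{4\pi}-2m\Big|\le\frac CL+\limsup_{r\to0}\frac1{r^2}\Big|\int_{J_r}\int\xi\cdot\ee\,d\mu_t\,dt\Big| .$$
The last term vanishes by \eqref{small}, because $|\xi|\le2r$. Letting $L\to\infty$ gives $m=8\pi$.
\end{proof}

\begin{lemma}\label{lem_final}
If $T<\infty$ and $\int_0^T\I(u)<\infty$, then $u(t)$ has a limit $\mu_T$ as $t\to T$. This measure has an atom $x_0$ of mass $8\pi$, and $\mu_T(B_r(x_0))>8\pi$ for every $r>0$.
\end{lemma}

\begin{proof}
The limit exists by \eqref{modulus}, and it has an atom $x_0$ by Lemma~\ref{lem_local}(iii). Apply Lemma~\ref{lem_limit} on $[0,T]$ to the functions $u(\theta_nt)$, where $\theta_n\uparrow1$, which solve \eqref{KS} with the coefficients $\theta_nD$. This shows that all atoms of $\mu_T$ have mass $8\pi$.

Inside $B_r(x_0)\setminus\{x_0\}$, choose a ball $B_{8s}(x_1)$ with $\mu_T(B_{8s}(x_1))<\delta_1$. By \eqref{balls} and Lemma~\ref{lem_eps}, $\nabla v\in L^2((t_0,T)\times B_s(x_1))$ for some $t_0\in(0,T)$. For a nonzero cutoff $\zeta$ supported in $B_s(x_1)$,
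$$\frac d{dt}\int\zeta^2\log u=\int D(\nabla\log u-\nabla v)\cdot(\zeta^2\nabla\log u-2\zeta\nabla\zeta)\ge-C\int\big(\zeta^2|\nabla v|^2+|\nabla\zeta|^2\big).$$
Thus $\int\zeta^2\log u$ is bounded below up to time $T$. By Jensen's inequality, $\int\zeta^2d\mu_T>0$.
\end{proof}

\begin{theorem}\label{thm_mass}
Let $\chi=D\in\A_\Lambda$, and let $u_0$ satisfy Assumption~\ref{ass}(ii). The solution of \eqref{KS} blows up in finite time if and only if $M>8\pi$. In that case,
\begin{equation}\label{life}
T-t\le C(M)\,\Lambda\,e^{\F(u(t))/K_M}\qquad\text{for all }t\in[0,T).
\end{equation}
\end{theorem}

\begin{proof}
If $M>8\pi$, then \eqref{diss} and \eqref{ineq} give
$$\frac d{dt}e^{\F/K_M}\le-\frac{\I\,e^{\F/K_M}}{\Lambda K_M}\le-\frac{e^{-C_M/K_M}}{\Lambda K_M}.$$
This implies \eqref{life}.

Now let $M\le8\pi$, and suppose that $T<\infty$. The logarithmic HLS inequality \cite{Bec,CL} states that $\int u\log u+\frac2M\iint\log|x-y|\,u(x)u(y)\ge-C(M)$. Hence
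$$\F(u)\ge\Big(1-\frac M{8\pi}\Big)\int u\log u-C\ge-C-C\log(1+m_2).$$
By \eqref{diss} and \eqref{modulus}, $\int_0^t\I\le C+C\log(1+\int_0^t\I)$ for $t<T$. So $\int_0^T\I<\infty$, and Lemma~\ref{lem_final} gives $M>8\pi$, a contradiction.
\end{proof}

\section{Stochastic homogenization of the blow-up time}

We first recall the linear theory that we need; see \cite[Chapters 5 and 7]{JKO} and \cite{MT}.

\begin{definition}
A sequence $D_n\in\A_\Lambda$ {\it $G$-converges} to $D\in\A_\Lambda$ if, for every ball $B$ and every $f\in H^{-1}(B)$, the solutions in $H^1_0(B)$ of $-\nabla\cdot(D_n\nabla U_n)=f$ converge weakly to the solution for $D$.
\end{definition}

This convergence is local and metrizable, and it is implied by convergence almost everywhere. If $\nabla\cdot(D_n\nabla U_n)=0$ and $U_n\rightharpoonup U$ in $H^1$ of an open set, then $D_n\nabla U_n\rightharpoonup D\nabla U$ in $L^2$ of that set. In this situation $U_n\to U$ locally uniformly by De Giorgi's theorem, and $\nabla U_n$ is bounded in $L^q_{\rm loc}$ for some $q>2$ by Meyers' theorem \cite{Mey}. Finally, for almost every $\omega$, the fields $D^\ve$ $G$-converge to the constant matrix $D^*$ in \eqref{eff} as $\ve\to0$ \cite{Koz,PV}.

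Our first step uses Tartar's oscillating test functions to identify the flux away from the atoms.

\begin{lemma}\label{lem_flux}
In Lemma~\ref{lem_limit}, suppose that $D_n$ $G$-converges to a constant matrix $D^*$. Then, for almost every $t$, we have $\bb=D^*\ee$ at $\mu_t$-almost every point that is not an atom of $\mu_t$.
\end{lemma}

\begin{proof}
The function $(t,x)\mapsto\mu_t(\{x\})$ is upper semicontinuous and takes only the values $0$ and $8\pi$, so its zero set is open. By \eqref{balls}, each point of this set has a neighborhood $J\times B_r$ such that $u_n(t)(B_{4r})\le\delta_1$ for $t\in J$ and large $n$. Lemma~\ref{lem_eps} therefore bounds the space-time integrals of $u_n^2$, $|\nabla v_n|^4$, $|\nabla^2v_n|^2$, and $|\nabla u_n|^2/u_n$ over $J\times B_r$.

Fix $p\in\R^2$ and $\eta\in C_c^\infty(J\times B_r)$. Let $\theta_n\in H^1_0(B_r)$ solve $\nabla\cdot(D_n(p+\nabla\theta_n))=0$. Then $\theta_n\to0$ locally uniformly. The fields $\sigma_n=D_n(p+\nabla\theta_n)-D^*p$ are divergence free and tend weakly to $0$ in $L^q_{\rm loc}(B_r)$. Testing the equation for $u_n$ with $\eta\theta_n$ shows that $\iint\eta\,D_nE_n\cdot\nabla\theta_n\to0$. Consequently,
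$$\iint\eta\,p\cdot(D_nE_n-D^*E_n)=\iint\eta\,E_n\cdot\sigma_n+o(1)=-\int Y_n\cdot\sigma_n\,dx+o(1),$$
where $Y_n=\int_Ju_n(\nabla\eta+\eta\nabla v_n)\,dt$. The above bounds, together with $|\nabla u||\nabla v|\le|\nabla u|^2/u+u^2+|\nabla v|^4$, show that $Y_n$ is bounded in $W^{1,1}$. The supports of the $Y_n$ lie in a fixed compact subset of $B_r$. Since $q/(q-1)<2$, the sequence is precompact in $L^{q/(q-1)}$, and so $\int Y_n\cdot\sigma_n\to0$.
\end{proof}

We have no formula for $\bb$ at the atoms, which may be smaller than the scale of the medium. We will circumvent this by using a moment centered at its own maximum point.

Fix a smooth convex function $\ell$ on $[0,\infty)$ with $\ell=0$ on $[0,1]$ and $\ell'=1$ on $[2,\infty)$. With $\sigma(x)=\frac12x\cdot(D^*)^{-1}x$ and $A=\int_0^\infty e^{-\ell}$, define
$$h=e^{-\ell(\sigma)},\qquad\psi=\frac1A\int_\sigma^\infty e^{-\ell},\qquad\xi=hx,\qquad H=(1+\sigma\ell'(\sigma))h,\qquad w=|x|^2h .$$
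These functions decay like Gaussians, $\psi(0)=1$, and
\begin{equation}\label{weights}
D^*\nabla\psi=-\xi/A,\qquad\nabla\cdot\xi=4h-2H,\qquad H-\psi\ge cw,\qquad h\le C\psi .
\end{equation}
To check the third relation, note that $\ell(\sigma+s)\ge\ell(\sigma)+\ell(s)$, with strict inequality if $\sigma>0$ and $s\ge2$. Thus $\psi<h\le H$ away from the origin. In addition, $h-\psi=\sigma/A$ for $\sigma\le1$, and $H-h=\sigma h$ for $\sigma\ge2$. We also note that $1-\psi$ is comparable to $\min\{1,|x|^2\}$.

\begin{lemma}\label{lem_kernel}
There exist a bounded continuous function $k_0$, with $k_0\le k_\xi$ off the diagonal, and constants $\delta_2\in(0,1)$ and $L_0,c,C>0$, depending only on $\Lambda$ and $M$, with the following property. Let $L\ge L_0$, and let $\nu$ be a nonnegative measure of mass $M$ such that
$$\nu(B_L)\le8\pi+\delta_2,\qquad Z:=\int\psi\,d\nu-8\pi>0,\qquad\int\xi\,d\nu=0 .$$
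Then, with $G=\int w\,d\nu$,
\begin{equation}\label{gain}
\frac1{4\pi}\iint k_0\,d\nu\,d\nu-\int\nabla\cdot\xi\,d\nu\ge2Z+cG-Ce^{-cL^2}.
\end{equation}
Moreover, every atom $z$ of $\nu$ of mass $8\pi$ satisfies
\begin{equation}\label{atom}
|\xi(z)|\le C\sqrt{ZG}+Ce^{-cL^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=1-h$, which vanishes near the origin, and let $\Xi(y)=g(y)y/|y|^2$. Set
$$\mathcal R(x,y)=k_\xi(x,y)-h(x)h(y)+\xi(x)\cdot\Xi(y)+\xi(y)\cdot\Xi(x).$$
A direct computation gives
\begin{equation}\label{R}
\mathcal R=g(y)\,\xi(x)\cdot\Big(\frac{x-y}{|x-y|^2}+\frac y{|y|^2}\Big)+g(x)\,\xi(y)\cdot\Big(\frac{y-x}{|x-y|^2}+\frac x{|x|^2}\Big).
\end{equation}
We claim that
\begin{equation}\label{Rbound}
|\mathcal R(x,y)|\le C_1\big(w(x)\lambda(x,y)+w(y)\lambda(y,x)\big),\qquad\lambda(x,y)=\frac{1+|x|}{1+|x|+|y|}\min\{1,|y|^2\}.
\end{equation}
If $|x|\le|y|/2$, the two terms in \eqref{R} are bounded by $Cw(x)g(y)/|y|^2$ and $Cg(x)h(y)|y|/|x|$, and the claim follows. The case $|y|\le|x|/2$ is symmetric. In the remaining case, either $g(x)=g(y)=0$ and $\mathcal R=0$, or $|x|$ and $|y|$ are comparable and bounded below. Then $\lambda\ge c$, and it suffices to show that $|k_\xi|\le C(w(x)+w(y))$. Assume that $\sigma(x)\le\sigma(y)$. Since $0\le\ell'\le1$, we have $0\le h(x)-h(y)\le Ch(x)|x||x-y|$. Therefore
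$$|k_\xi|=\Big|h(y)+(h(x)-h(y))\frac{x\cdot(x-y)}{|x-y|^2}\Big|\le h(y)+Cw(x),$$
which proves \eqref{Rbound}. We define
$$k_0=h(x)h(y)-\xi(x)\cdot\Xi(y)-\xi(y)\cdot\Xi(x)-C_1\big(w(x)\lambda(x,y)+w(y)\lambda(y,x)\big).$$

The terms containing $\Xi$ integrate to zero, because $\int\xi\,d\nu=0$. With $N=\int h\,d\nu$, relations \eqref{weights} give
$$\frac{N^2}{4\pi}-\int\nabla\cdot\xi\,d\nu=\frac{(N-8\pi)^2}{4\pi}+2\Big(\int H\,d\nu-8\pi\Big)\ge2Z+2cG .$$
Since $Z>0$, for $L_0$ large we have
\begin{equation}\label{conc}
\int_{B_L}(1-\psi)\,d\nu\le2\delta_2,\qquad G\le C\delta_2 .
\end{equation}
Hence $\int\lambda(x,y)\,d\nu(y)\le C\delta_2+M(1+|x|)/L$, which is at most $C\delta_2$ if $|x|\le\delta_2L$ and $L_0\ge1/\delta_2$. For $|x|>\delta_2L$ we use $\lambda\le1$ and the decay of $w$. This gives
$$\iint w(x)\lambda(x,y)\,d\nu\,d\nu\le C\delta_2G+Ce^{-c\delta_2^2L^2}.$$
Fixing $\delta_2$ small proves \eqref{gain}.

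Estimate \eqref{atom} is clear if $|z|\ge L$. If $|z|<L$, then \eqref{conc} forces $z$ to be close to the origin, so $\xi(z)=z$. Put $Z_1=\int_{x\ne z}\psi\,d\nu$. The centering condition and the Cauchy-Schwarz inequality give
$$8\pi|z|\le\int_{x\ne z}|x|h\,d\nu\le C\sqrt{Z_1G}.$$
Thus $Z_1=Z+8\pi(1-\psi(z))\le Z+CZ_1G\le Z+C\delta_2Z_1$. For small $\delta_2$ we get $Z_1\le2Z$, and \eqref{atom} follows.
\end{proof}

\begin{lemma}\label{lem_nocont}
Under the hypotheses of Lemma~\ref{lem_flux}, there is no point $(t_0,x_0)$ with $t_0<\tau$ such that $\mu_{t_0}(B_r(x_0))>8\pi$ for all $r>0$.
\end{lemma}

\begin{proof}
Suppose that there is such a point, and take $x_0=0$. By Lemma~\ref{lem_limit}, $\mu_{t_0}(\{0\})=8\pi$. By continuity, there are $\rho>0$ and $t_1\in(t_0,\tau)$ such that
\begin{equation}\label{trap}
\mu_t(B_{2\rho})\le8\pi+\delta_2,\qquad\mu_t(B_{\rho/2})\ge8\pi-\delta_2\qquad\text{for }t\in[t_0,t_1].
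\end{equation}
Let $R>0$ be small, and let $L=\rho/R$. No constant below depends on $R$. For $|q|\le\rho$, let $\nu_{t,q}$ be the image of $\mu_t$ under the map $x\mapsto(x-q)/R$. Set
$$\Psi(t,q)=\int\psi\,d\nu_{t,q},\qquad Z(t)=\max_{|q|\le\rho}\Psi(t,q)-8\pi .$$

By the continuity equation, $t\mapsto\Psi(t,\cdot)\in C(\overline B_\rho)$ is a Bochner integral, with derivative
$$\partial_t\Psi(t,q)=-\frac1R\int\nabla\psi\Big(\frac{x-q}R\Big)\cdot\bb\,d\mu_t .$$
Hence $Z$ is absolutely continuous, and for almost every $t$ we have $Z'(t)=\partial_t\Psi(t,q)$ at every maximum point $q$. By Lemma~\ref{lem_flux} and \eqref{weights},
\begin{equation}\label{dPsi}
\partial_t\Psi(t,q)\ge\frac1{AR}\int\xi\Big(\frac{x-q}R\Big)\cdot\ee\,d\mu_t-\frac CR\sqrt{\J(t)}\,\max_z|\xi(z)| .
\end{equation}
Here $z$ runs over the atoms of $\nu_{t,q}$, and the last term is absent if there are none.

Next, apply \eqref{sym} to $u_n$ and the field $R\,\xi((x-q)/R)$, and replace $k_\xi$ by its continuous minorant $k_0$. Integrating against nonnegative functions of time and passing to the limit, we obtain
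\begin{equation}\label{limsym}
R\int\xi\Big(\frac{x-q}R\Big)\cdot\ee\,d\mu_t\ge\frac1{4\pi}\iint k_0\,d\nu_{t,q}\,d\nu_{t,q}-\int\nabla\cdot\xi\,d\nu_{t,q}
\end{equation}
for almost every $t$. Both sides are continuous in $q$, so the exceptional set of times can be chosen independently of $q$.

Suppose that $Z(t)>0$. For $|q|=\rho$, \eqref{trap} gives $\Psi(t,q)\le2\delta_2+Ce^{-cL^2}<8\pi$. A maximum point $q$ is therefore interior, and $\nabla_q\Psi=0$ means that $\int\xi\,d\nu_{t,q}=0$. So Lemma~\ref{lem_kernel} applies to $\nu_{t,q}$. Combining it with \eqref{dPsi} and \eqref{limsym}, we find
$$Z'\ge\frac{2Z+cG-Ce^{-cL^2}}{AR^2}-\frac CR\sqrt\J\big(\sqrt{ZG}+e^{-cL^2}\big).$$
Young's inequality absorbs the term containing $\sqrt G$. Thus, almost everywhere on $\{Z>0\}$,
\begin{equation}\label{growth}
Z'\ge\Big(\frac2{AR^2}-C\J\Big)Z-C(1+\J)R^{-2}e^{-c\rho^2/R^2}.
\end{equation}

At the initial time, for every $r>0$,
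$$Z(t_0)\ge\Psi(t_0,0)-8\pi\ge c_re^{-C_2r^2/R^2},$$
where $C_2=C_2(\Lambda)$, and $c_r>0$ because $\mu_{t_0}(B_r\setminus\{0\})>0$. Fix $r$ so that $C_2r^2<\min\{c\rho^2,\,2(t_1-t_0)/A\}$. Since $\J\in L^1$, inequality \eqref{growth} shows that, for small $R$ and as long as $Z$ is positive,
$$Z(t)\exp\Big(-\frac{2(t-t_0)}{AR^2}+C\int_{t_0}^t\J\Big)\ge Z(t_0)-CR^{-2}e^{-c\rho^2/R^2}\ge\frac{Z(t_0)}2 .$$
Hence $Z$ stays positive on $[t_0,t_1]$, and $Z(t_1)\to\infty$ as $R\to0$. This is impossible, since $Z\le M$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm_main}
Let Assumption~\ref{ass}(i) hold with $\widetilde\chi=\widetilde D$. For $P$-almost every $\omega$, the following is true for all $u_0$ satisfying Assumption~\ref{ass}(ii). Let $u^\ve$ and $u$ be the solutions of the microscopic and macroscopic problems, with maximal existence times $T^\ve$ and $T^*$.
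\begin{enumerate}
\item[(i)] If $M\le8\pi$, then $T^\ve=T^*=\infty$. If $M>8\pi$, then all these times are finite, and
$$\lim_{\ve\to0}T^\ve=T^* .$$
\item[(ii)] $u^\ve\to u$ locally uniformly in $(0,T^*)\times\R^2$.
\item[(iii)] If $M>8\pi$, then $u^\ve(t)$ and $u(t)$ have limits in $d_W$ at their blow-up times, and each of these limits has an atom of mass at least $\delta_0$. If each solution is extended by its limit to later times, then
$$\lim_{\ve\to0}\ \sup_{t\ge0}\,d_W(u^\ve(t),u(t))=0 .$$
\end{enumerate}
The same conclusions hold for any sequence $\chi_n=D_n\in\A_\Lambda$ that $G$-converges to a constant matrix.
\end{theorem}

\begin{proof}
It suffices to prove the last assertion. Let $u_n$ be the corresponding solutions and $T_n$ their existence times. Theorem~\ref{thm_mass} determines when these times are finite.

{\it Step 1: convergence before $T^*$.} Fix $\tau<T^*$. Choose $r$ such that $u(t)(B_{2r}(x))\le\delta_0/2$ for all $x$ and all $t\le\tau$. Let $t_n$ be the largest $t\le\min\{\tau,T_n\}$ such that $u_n(s)(B_r(x))\le\delta_0$ for all $x$ and all $s<t$. By Lemma~\ref{lem_local}, there is $\delta>0$ such that the $u_n$ exist and are uniformly bounded on $[0,t_n+2\delta]$.

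Pass to any subsequence with $t_n\to\bar t$. On $[0,\bar t+\delta]$, the $u_n$ are bounded in $L^2(H^1)$, and their second moments are bounded by \eqref{gauss}. So $\F(u_n)$ is bounded below, and Lemmas~\ref{lem_limit} and~\ref{lem_flux} apply. The limit has a bounded density $\bar u$. By the H\"older estimates, the convergence is locally uniform for $t>0$. It follows that $\nabla v_n\to\nabla\bar v$ and $\ee\mu=\nabla\bar u-\bar u\nabla\bar v$. As there are no atoms, $\bar u$ solves the macroscopic problem, and $\bar u=u$ by uniqueness.

Now \eqref{balls} gives $t_n\ge\min\{\tau,\bar t+\delta\}$ for large $n$, which forces $\bar t=\tau$. Since the subsequence was arbitrary, $T_n>\tau$ for large $n$, and $u_n\to u$ in $d_W$ uniformly on $[0,\tau]$. This proves (ii) and $\liminf T_n\ge T^*$.

{\it Step 2: the microscopic solutions do not outlive $u$.} Let $M>8\pi$. By \eqref{life} and \eqref{diss},
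\begin{equation}\label{logdiss}
\int_0^t\I(u_n)\le C\log\Big(2+\frac1{T_n-t}\Big),\qquad t<T_n,
\end{equation}
where $C$ depends only on $\Lambda$ and $u_0$. Suppose that $T_n\ge T^*+2\delta$ along a subsequence, for some $\delta>0$. Then Lemmas~\ref{lem_limit} and~\ref{lem_flux} apply on $[0,T^*+\delta]$. By Step 1, $\mu_t=u(t)$ and $\ee\mu=\nabla u-u\nabla v$ for $t<T^*$. Hence $\int_0^{T^*}\I(u)\le\int_0^{T^*}\J<\infty$. Lemma~\ref{lem_final} then provides a point $x_0$ with $\mu_{T^*}(B_r(x_0))>8\pi$ for all $r>0$. This contradicts Lemma~\ref{lem_nocont}, so $\limsup T_n\le T^*$.

{\it Step 3: the final states.} Apply \eqref{modulus} and \eqref{logdiss} on the intervals $[T_n-2^{-k}s,\,T_n-2^{-k-1}s]$ and sum over $k\ge0$. This shows that $u_n(t)$ has a limit $u_n(T_n)$, and that
$$d_W(u_n(T_n-s),u_n(T_n))\le C\sqrt{s\log(2+1/s)},\qquad 0<s\le T_n .$$
The same estimate holds for $u$. Together with Steps 1 and 2, it gives the uniform convergence in (iii). The atoms are provided by Lemma~\ref{lem_local}(iii).
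\end{proof}

\noindent{\bf Remark.} Part (iii) also locates the collapse. As $\ve\to0$, the atoms of $u^\ve(T^\ve)$ of mass at least $\delta_0$ approach the set of atoms of the deterministic measure $u(T^*)$.

\section{Periodic media without the Einstein relation}

We now show that the proportionality of $\chi$ and $D$ cannot be replaced by approximate proportionality. The examples are smooth, scalar, and $\mathbb Z^2$-periodic. They become stationary and ergodic after a uniformly distributed translation.

We write $\langle\cdot\rangle$ for the average over a period. Let $U_p$ be the solution of $\nabla\cdot(D\nabla U_p)=0$ with $U_p-p\cdot x$ periodic. In \eqref{eff}, the field $\chi q-D\hat u_q$ is orthogonal to $\bar u_p$, and $D(p+\bar u_p)$ is orthogonal to $\hat u_q$. For scalar $\chi$ it follows that
\begin{equation}\label{effper}
D^*p=\langle D\nabla U_p\rangle,\qquad(\chi^*)^Tp=\langle\chi\nabla U_p\rangle .
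\end{equation}

\begin{theorem}\label{thm_counter}
Let $\eta\in(0,1)$.
\begin{enumerate}
\item[(i)] For every $\kappa\in\R$ there are smooth positive periodic functions $D$ and $\chi$ with $|\chi/D-1|\le\eta$, such that $D^*$ is a multiple of the identity and $\chi^*=\kappa D^*$.
\item[(ii)] For every $M\in(0,4\pi)$ there is such a medium in which, for all $u_0$ of mass $M$ satisfying Assumption~\ref{ass}(ii), we have $T^\ve=\infty$ for every $\ve>0$, but $T^*<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\mathfrak G$ be the group generated by the integer translations and the symmetries of the square $[-\frac12,\frac12]^2$. Choose a disk $B_{r_0}(z)$ compactly contained in its fundamental triangle $\{0<x_2<x_1<\frac12\}$. On this disk, define the twist
$$\Phi(z+x)=z+\mathrm{Rot}\big(N\vartheta(|x|)\big)x,\qquad 0\ne\vartheta\in C_c^\infty(0,r_0),$$
where $\mathrm{Rot}(\alpha)$ is the rotation through the angle $\alpha$. Extend $\Phi$ by the identity to the rest of the triangle, and equivariantly under $\mathfrak G$ to the plane. Then $\Phi$ is a smooth diffeomorphism, $\Phi(x)-x$ is periodic, and the Jacobian matrix $\Phi'$ has determinant one.

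Let $a=(\Phi')^{-1}(\Phi')^{-T}$. The field $a\nabla(p\cdot\Phi)=(\Phi')^{-1}p$ is divergence free by Piola's identity, and its average is $p$. So the functions $U_p$ for the medium $a$ are $p\cdot\Phi$. Moreover, in the disk, with $r=|x|$,
$$\operatorname{tr}(\Phi')^{-1}=\operatorname{tr}\Phi'=2\cos(N\vartheta)-Nr\vartheta'\sin(N\vartheta).$$
The $L^1$ norm of this function tends to infinity with $N$. We can therefore fix $N$ and a smooth $\mathfrak G$-invariant function $\varrho$, with $|\varrho|\le1$, such that
$$\gamma:=\tfrac12\big\langle\varrho\operatorname{tr}(\Phi')^{-1}\big\rangle>|\kappa-1|/\eta .$$

By the theorem of Marino and Spagnolo \cite{MS}, every symmetric uniformly elliptic field is a $G$-limit of scalar fields with uniform upper and lower bounds. Apply it to $a$ on the triangle, and extend the scalar fields by $\mathfrak G$. After radial mollification and a diagonal argument, we obtain smooth $\mathfrak G$-invariant scalars $D_k$ that $G$-converge to $a$. The corresponding fluxes satisfy $D_k\nabla U_{k,p}\rightharpoonup(\Phi')^{-1}p$ in $L^2_{\rm loc}$.

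A matrix that commutes with all symmetries of the square is scalar. Hence
$$\langle D_k\nabla U_{k,p}\rangle=d_kp,\qquad\langle\varrho D_k\nabla U_{k,p}\rangle=\gamma_kp,\qquad\text{with }d_k\to1,\quad\gamma_k\to\gamma .$$
For large $k$, the number $s=(\kappa-1)d_k/\gamma_k$ satisfies $|s|\le\eta$. Take $D=D_k$ and $\chi=(1+s\varrho)D_k$. By \eqref{effper}, $D^*=d_kI$ and $\chi^*=(d_k+s\gamma_k)I=\kappa D^*$.

(ii) Decrease $\eta$ so that $(1+\eta)M<4\pi$, and use (i) with $\kappa>8\pi/M$. Theorem~\ref{thm_mass}, applied to $\kappa u$, shows that $T^*<\infty$.

Now fix $\ve$ and drop it from the notation; the constants may depend on $\ve$. Let $X=\int D|\nabla u|^2/u$. By \eqref{entropy} and integration by parts,
$$\frac d{dt}\int u\log u=-X+\int\chi u^2-\int u\nabla\chi\cdot\nabla v .$$
The sharp Sobolev inequality $4\pi\|f\|_2^2\le\|\nabla f\|_1^2$, applied to $f=\sqrt D\,u$, gives
$$\int\chi u^2\le\frac{1+\eta}{4\pi}\big(\sqrt{MX}+C\big)^2 .$$
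By the HLS inequality, $\int u|\nabla v|\le C\|u\|_2\le C(1+\sqrt X)$ and $\int u|\nabla v|^2\le C\|u\|_2^2\le C(1+X)$. Consequently,
$$\frac d{dt}\int u\log u\le-cX+C,\qquad\frac d{dt}m_2\le C\sqrt{m_2(1+X)} .$$
Thus $\frac d{dt}(\int u\log u+m_2)\le C(1+m_2)$. Since $\int u\log_-u\le\frac12m_2+C$, Gronwall's inequality bounds $\int u\log_+u$ on bounded time intervals. The densities $u(t)$ are therefore uniformly integrable on such intervals, and Lemma~\ref{lem_local}(ii) gives $T^\ve=\infty$.
\end{proof}

\noindent{\bf Remark.} Negative values of $\kappa$ are allowed in (i). Thus a medium in which the chemical attracts the cells at every point can have a chemorepulsive macroscopic model. The cell problems are those of \cite{MP}, so this observation also applies to the fully parabolic system studied there.

\end{document}
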